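\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\co{\mathrm{conv}}
\def\R{\mathbb{R}}

\title{Counting full triangulations by volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that any $n$ points in general position, together with two points placed far above and far below them, have at least as many full triangulations as a convex $(n+1)$-gon. Equality holds exactly when the $n$ points are in convex position. A related argument shows that any $n$ points have fewer than $16^n$ full triangulations that avoid a certain explicit obstruction.
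\end{abstract}

All point sets in this note are finite, planar and in general position. We choose coordinates so that no two points of a given set $M$ have the same abscissa. A triangulation of $\co(M)$ with vertices in $M$ is called {\it partial}, and it is called {\it full} if it uses every point of $M$. Unless stated otherwise, ``triangulation'' means a full one. We write $c_k=\frac1{k+1}\binom{2k}{k}$ for the $k$-th Catalan number, so that a convex $n$-gon has $c_{n-2}$ triangulations.

Kupavskii, Volostnov and Yarovikov \cite{KVY} proved that $n$ points always have at least $c_{n-2}$ partial triangulations, and Fern\'andez and Santos \cite{FS} extended this to regular subdivisions. For full triangulations the Catalan bound is false. The {\it double circle}, which is a convex $n/2$-gon with an interior point very close to the middle of each side, has only $12^{n/2}$ of them, up to a polynomial factor. Aichholzer, Hurtado and Noy \cite{AHN} suggested that this is the worst case.

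\begin{conj}
The double circle has the fewest full triangulations among all sets of $n$ points in general position.
\end{conj}

The best published lower bound for arbitrary sets is $\Omega(2.631^n)$ \cite{AAH}. The opposite problem is open as well. Rutschmann and Wettstein \cite{RW} constructed sets with $\Omega(9.08^n)$ triangulations, while the best published upper bound, due to Sharir and Sheffer \cite{SS}, is $30^n$.

In this note we approach both problems in the same way. We put weights on the edges of a triangulation and record a few sums of weights at each point. These sums range over a cone that does not depend on the position of the points, and its volume can be compared with the number of triangulations.

Our first result says that two additional points are enough to restore the Catalan bound. Given $M$, fix an abscissa $x_0$ to the left of all points of $M$ and put
$$M^*=M\cup\{A,A'\},\qquad A=(x_0,K),\quad A'=(x_0,-K),$$
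where $K$ is sufficiently large.

\begin{theorem}\label{thm1}
For any set $M$ of $n\geq 2$ points in general position, the set $M^*$ has at least $c_{n-1}$ full triangulations. It has exactly $c_{n-1}$ of them if and only if $M$ is in convex position.
\end{theorem}

The second result needs some terminology. The {\it middle vertex} of a triangle is the one that is neither leftmost nor rightmost. A point of $M$ is {\it interior} if it is not a vertex of $\co(M)$. Let $v$ be an interior point and $uv$ an edge of a triangulation $T$. If we extend $uv$ beyond $v$, then we enter some triangle $\Delta$ of $T$ with vertex $v$. If $v$ is not the middle vertex of $\Delta$, we call $uv$ a {\it pointer at $v$}, and we say that it {\it points to} the middle vertex of $\Delta$.

\begin{defin}
A nonempty set $S$ of interior points is {\it blind} in $T$ if every pointer at a point of $S$ points to a point of $S$.
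\end{defin}

Let $J(T)$ be the number of ways to choose one pointer at each interior point so that, following the chosen pointers from any point, we arrive at a vertex of $\co(M)$. Thus $J(T)\geq1$ if and only if $T$ has no blind set.

\begin{theorem}\label{thm2}
Let $M$ be a set of $n$ points in general position, $i$ of which are interior. Then
$$\sum_T J(T)\leq\binom{2n+2i-4}{n+i-2}<16^n,$$
where the sum is over all full triangulations of $M$. Moreover, for every $k\geq0$, at most $4^{n+i-2}n^{2k}$ full triangulations of $M$ have at most $k$ inclusion-minimal blind sets.
\end{theorem}

In particular, fewer than $16^n$ triangulations have no blind set. If $M$ has more than $(16+\varepsilon)^n$ triangulations, then all but an exponentially small fraction of them contain $\Omega(n/\log n)$ pairwise disjoint blind sets.

Both theorems fall short of the problems that motivate them. Theorem~\ref{thm1} needs the two extra points and does not imply the conjecture. Theorem~\ref{thm2} does not improve the upper bound on the number of {\it all} triangulations, since blind sets do occur (see the remark at the end). It shows that they are the only obstacle to the bound $16^n$.

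The proofs draw on several earlier ideas. A weighted triangulation may be thought of as a stack of many rubber bands, and the case of one band is the key lemma of \cite{KVY}. Sharir and Welzl \cite{SW} counted crossing-free matchings with prescribed left and right endpoints. Separating the left and the right edges at each point turns a graph into a bipartite one, and our volume counts are close to Postnikov's count of simplices in triangulations of root polytopes \cite{P}. Felsner \cite{F} proved an analogue of Theorem~\ref{thm1} for rectangulations by a different continuous argument.

In Section~\ref{sec1} we prove Theorem~\ref{thm1}, including the equality cases. In Section~\ref{sec2} we prove Theorem~\ref{thm2}. The two sections can be read independently.

\section{Two extra points: proof of Theorem~\ref{thm1}}\label{sec1}

Enumerate $M=\{P_1,\ldots,P_n\}$ from left to right. We take $K$ so large that $M^*$ is in general position and the following hold.
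\begin{itemize}
\item[(a)] If $j<b$, then $P_j$ lies inside the triangle $AA'P_b$.
\item[(b)] A segment $P_aP_b$ with $a<b$ crosses $P_jA$ (respectively, $P_jA'$) if and only if $a<j<b$ and it passes above (respectively, below) $P_j$.
\end{itemize}
By (a), the convex hull of $M^*$ is the triangle $AA'P_n$, and every triangulation of $M^*$ contains the triangle $AA'P_1$. Let $E$ be the set of all segments spanned by $M^*$, except for the five sides of these two triangles. Each triangulation of $M^*$ has $d=3n-5$ edges in $E$.

For a triangulation $T$, let $C_T\subset\R^E$ be the $d$-dimensional cone of nonnegative functions supported on the edges of $T$. Let $X$ be the union of these cones. For $x\in X$, denote by $|x|$ the sum of its coordinates. The integral of $e^{-|x|}$ over each cone is $1$, and so
\begin{equation}\label{eq-count}
\text{the number of triangulations of }M^*\text{ is }\int_X e^{-|x|}\,dx.
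\end{equation}

We now define the sums that we record. Let us first describe them informally. Think of the weight of a segment as a number of parallel rubber bands. A band going from $P_j$ to $A$ or to $A'$ counts both as arriving at $P_j$ from the left and as leaving $P_j$ to the right. Pair the arriving bands with the leaving ones, starting from the bottom. We record how many pairs bend downwards and how many bend upwards.

Formally, put $u_j=x(P_jA)$ and $u'_j=x(P_jA')$ for $1<j<n$, and put $u_j=u_j'=0$ for $j=1,n$. Define
$$l_j=u_j+u_j'+\sum_{a<j}x(P_aP_j),\qquad r_j=u_j+u_j'+\sum_{b>j}x(P_jP_b).$$
Let $s$ be a slope that differs from the slopes of all segments spanned by $M$, and draw the line of slope $s$ through $P_j$. Let $L_j(s)$ be $u'_j$ plus the total weight of the segments $P_aP_j$ with $a<j$ and $P_a$ below this line. Let $R_j(s)$ be $u'_j$ plus the total weight of the segments $P_jP_b$ with $b>j$ and $P_b$ below this line. As functions of $s$, $L_j$ is nonincreasing and $R_j$ is nondecreasing. For $1<j<n$, put
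$$\alpha_j=\max_s\min\{L_j(s),R_j(s)\},\qquad \beta_j=\min\{l_j,r_j\}-\alpha_j.$$
Both numbers are nonnegative. Finally, let $h_j$ be the total weight of the segments $P_aP_b$ with $a\leq j<b$. Then $h_0=h_n=0$ and $h_j-h_{j-1}=r_j-l_j$. We obtain a continuous map
$$\Phi:X\to\R_{\geq0}^d,\qquad \Phi(x)=(h_1,\ldots,h_{n-1},\alpha_2,\ldots,\alpha_{n-1},\beta_2,\ldots,\beta_{n-1}).$$
The total weight is determined by $\Phi(x)$, because
\begin{equation}\label{eq-weight}
|x|=\frac12\sum_{j=1}^n(l_j+r_j)=\sum_{j=2}^{n-1}(\alpha_j+\beta_j)+\frac12\sum_{j=1}^n|h_j-h_{j-1}|.
\end{equation}

There are only finitely many different linear forms among the $L_j(s)$, $R_j(s)$, $l_j$ and $r_j$. Cut the cones $C_T$ by all hyperplanes of $\R^E$ on which two of these forms agree, and call the resulting $d$-dimensional cones {\it pieces}. The pieces meet face to face, and $\Phi$ is linear on each of them.

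\begin{lemma}\label{lem-det}
On each piece, the determinant of $\Phi$ is $0$, $1$ or $-1$.
\end{lemma}

\begin{proof}
Fix a piece. For each $1<j<n$ there is a slope $s$ such that either $\alpha_j=L_j(s)$ or $\alpha_j=R_j(s)$ on the whole piece. In the first case, consider the left forms $L_j(s)$ and $l_j-L_j(s)$ and the right form $r_j$. In the second case, consider the left form $l_j$ and the right forms $R_j(s)$ and $r_j-R_j(s)$. Add the right form $r_1$ and the left form $l_n$.

Each variable $x(e)$ occurs, with coefficient $1$, in exactly one left form and exactly one right form. The matrix of these $d+1$ forms is therefore the incidence matrix of a bipartite multigraph, and so it is totally unimodular.

Now omit $l_n$. On the piece, we know which of $l_j,r_j$ is the smaller one. The identities $r_1=h_1$, $r_j-l_j=h_j-h_{j-1}$ and $\min\{l_j,r_j\}=\alpha_j+\beta_j$ then express the remaining $d$ forms through the coordinates of $\Phi$, and conversely, with integer coefficients. The lemma follows.
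\end{proof}

Let $e\in E$ be an edge of a triangulation $T$. If the two triangles of $T$ adjacent to $e$ form a convex quadrilateral, then the facet $x(e)=0$ of $C_T$ lies in exactly one other cone, the one obtained by flipping $e$. Otherwise it lies in no other cone, and we call it an {\it outer facet}.

\begin{lemma}\label{lem-boundary}
If $x$ lies on an outer facet, then some coordinate of $\Phi(x)$ is zero.
\end{lemma}

\begin{proof}
After we delete $e$ from $T$, one of its endpoints has an angle greater than $\pi$. This endpoint is an interior point of $M^*$, so it is some $P_j$ with $j<n$. All remaining neighbors of $P_j$ lie in an open half-plane $\Pi$ whose boundary passes through $P_j$. We may assume that the slope $s_0$ of the boundary is finite and generic.

Suppose first that $\Pi$ contains both $A$ and $A'$. By (a), it contains no $P_b$ with $b>j$. If $j=1$, then $h_1=0$. If $j>1$, then $R_j(s)=u'_j$ for all $s$ and $r_j=u_j+u'_j\leq l_j$, so that $\alpha_j=u'_j$ and $\beta_j=u_j$. If both of these numbers are positive, then by (b) no segment of positive weight passes above or below $P_j$, and so $h_j=0$.

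The case $j=1$ is now settled, since $P_1A$ and $P_1A'$ are edges of $T$ other than $e$. For $j>1$ there are three more cases.

If $\Pi$ contains $A'$ but not $A$, then $\Pi$ is a lower half-plane. Hence $L_j(s_0)=l_j$ and $R_j(s_0)=r_j$, which gives $\beta_j=0$.

If $\Pi$ contains $A$ but not $A'$, then $\Pi$ is an upper half-plane. Hence $L_j(s_0)=R_j(s_0)=0$, and monotonicity gives $\alpha_j=0$.

If $\Pi$ contains neither point, then it is disjoint from the triangle $AA'P_j$. By (a), it contains no $P_a$ with $a<j$. Hence $l_j=0$ and $\alpha_j=0$.
\end{proof}

\begin{lemma}\label{lem-onto}
Almost every point of $\R^d_{\geq0}$ lies in the image of $\Phi$.
\end{lemma}

\begin{proof}
We show that a generic point of the open orthant has an odd number of preimages. Let us first find an open set on which this number is $1$. Consider the set $U$ defined by $0<h_j<1$, $\alpha_j>1$ and $\beta_j>1$ for all $j$, and suppose that $\Phi(x)\in U$. The segments $P_aP_j$ with $a<j$ have total weight at most $h_{j-1}<1$. Therefore
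$$u'_j\leq\alpha_j<u'_j+1,\qquad \alpha_j+\beta_j<u_j+u'_j+1,$$
which shows that $u_j$ and $u'_j$ are positive for all $1<j<n$. By (b), the only segments spanned by $M$ that can have positive weight are the $P_jP_{j+1}$, and their weights must be $h_j$. Put $m_j=\min\{h_{j-1},h_j\}$. Then $(\alpha_j,\beta_j)=(u'_j+m_j,\,u_j)$ if $P_j$ is above $P_{j-1}P_{j+1}$, and $(\alpha_j,\beta_j)=(u'_j,\,u_j+m_j)$ otherwise. These equations have a unique solution, and it is positive. So every point of $U$ has exactly one preimage.

Next, take generic points $y_0\in U$ and $y_1\in\R_{>0}^d$. Consider the images of the pieces and of their faces. By genericity, $y_0$ and $y_1$ avoid the linear spans of all images of dimension at most $d-1$, and the segment $y_0y_1$ avoids all images of dimension at most $d-2$.

The preimage of $y_0y_1$ is compact by \eqref{eq-weight}. Its intersection with a piece is therefore either empty or a segment of positive length. This also holds when $\Phi$ has rank $d-1$ on the piece, in which case the whole segment is mapped to one point. Each end of such a segment is either a preimage of $y_0$ or $y_1$ in the interior of the piece, or a point in the relative interior of a facet of the piece.

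By Lemma~\ref{lem-boundary}, an end of the second kind does not lie on an outer facet. Hence it belongs to exactly two pieces, and it is an end of the segment in each of them. So the ends of the second kind come in pairs, and the total number of preimages of $y_0$ and $y_1$ is even. Since $y_0$ has one preimage, $y_1$ has at least one.
\end{proof}

\begin{lemma}\label{lem-integral}
With the convention $h_0=h_{k+1}=0$, we have
$$I_k:=\int_{\R_{\geq0}^k}\exp\Big(-\frac12\sum_{j=1}^{k+1}|h_j-h_{j-1}|\Big)\,dh_1\ldots dh_k=c_k.$$
\end{lemma}

\begin{proof}
We have $I_0=1$. For $k\geq1$, consider the region where the smallest variable is $h_j=t$, and subtract $t$ from each of $h_1,\ldots,h_k$. This multiplies the integrand by $e^t$ and makes the variables on the two sides of $j$ independent. The region thus contributes $I_{j-1}I_{k-j}\int_0^\infty e^{-t}dt$. Summing over $j$, we get the Catalan recurrence $I_k=\sum_{j=1}^kI_{j-1}I_{k-j}$.
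\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $w(y)$ denote the right-hand side of \eqref{eq-weight}, as a function of $y=\Phi(x)$. By Lemma~\ref{lem-det}, each piece $C$ satisfies
$$\int_Ce^{-|x|}\,dx\geq\int_{\Phi(C)}e^{-w(y)}\,dy,$$
and the inequality is strict if $\Phi$ is singular on $C$. Summing over the pieces and using Lemmas~\ref{lem-onto} and~\ref{lem-integral}, we get
$$\int_Xe^{-|x|}\,dx\geq\int_{\R^d_{\geq0}}e^{-w(y)}\,dy=I_{n-1}=c_{n-1}.$$
Together with \eqref{eq-count}, this proves the inequality.

Suppose that $M$ has an interior point $P_j$. Triangulate $M\setminus\{P_j\}$, extend this to a triangulation of $M^*\setminus\{P_j\}$, and insert $P_j$. In the resulting triangulation $T$, the point $P_j$ has three neighbors, all of them in $M$. Assume that one neighbor $P_a$ is on the left of $P_j$ and two are on the right; the other case is symmetric. The extension of $P_aP_j$ passes between the two right neighbors. Let $P_b$ be the one below it. Then some line through $P_j$ has both $P_a$ and $P_b$ below it. On the part of $C_T$ where $x(P_aP_j)<x(P_jP_b)$, we therefore have $\alpha_j=l_j$ and $\beta_j=0$. So $\Phi$ is singular on some piece, and the inequality is strict.

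Finally, suppose that $M$ is in convex position. Call $P_j$ a {\it cut} of a triangulation if it is joined to both $A$ and $A'$. The points $P_1$ and $P_n$ are always cuts. Let $P_a$ and $P_b$ be consecutive cuts, and let $a<j<b$. If $P_j$ is on the upper boundary of $\co(M)$, then no segment crosses $P_jA$. So $P_j$ is joined to $A$, and hence not to $A'$. The points on the lower boundary behave in the opposite way. Consecutive neighbors of $A$ are joined by an edge, and so are those of $A'$. The triangulation thus contains the boundary of the convex polygon with vertices $P_a,\ldots,P_b$. Inside this polygon it can be any of the $c_{b-a-1}$ triangulations. Hence the total number of triangulations is
$$\sum_{\substack{k_1+\ldots+k_m=n-1\\ m,\,k_1,\ldots,k_m\geq1}}c_{k_1-1}\cdots c_{k_m-1}=c_{n-1},$$
where we again used the Catalan recurrence.
\end{proof}

\section{The upper bound: proof of Theorem~\ref{thm2}}\label{sec2}

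In this section there are no extra points, and we use a slightly different list of sums. Instead of showing that every list occurs, we show that no list occurs twice.

Fix a set $Z$ of interior points. For a triangulation $T$, choose one pointer at each interior point outside $Z$. We call this choice {\it admissible} if, following the chosen pointers from any point, we arrive at a vertex of $\co(M)$ or at a point of $Z$. Let $J_Z(T)$ be the number of admissible choices, so that $J_\emptyset(T)=J(T)$.

A {\it configuration} consists of
\begin{itemize}
\item a triangulation $T$ and an admissible choice of pointers;
\item a positive integer weight $x(e)$ for every edge $e$ of $T$;
\item for each chosen pointer, a splitting of its weight into two positive integers, its {\it lower} and {\it upper parts}.
\end{itemize}
An edge that is chosen at both of its endpoints is split twice, independently. Segments that are not edges of $T$ have weight $0$.

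Let $l_v$ and $r_v$ be the total weights of the edges that go from $v$ to the left and to the right. Let $L_v(t)$ and $R_v(t)$ be the total weights of those left and right edges at $v$ that lie below the line of slope $t$ through $v$. As before, $L_v$ is nonincreasing and $R_v$ is nondecreasing.

Suppose that a pointer is chosen at $v$, and let $s$ be its slope. Let $\lambda_v$ and $\rho_v$ be the total weights of the left and the right edges at $v$ that lie strictly below its line, where the lower part of the pointer is added on the side to which the pointer belongs. Thus
\begin{equation}\label{eq-stair}
L_v(s+)\leq\lambda_v\leq L_v(s-),\qquad R_v(s-)\leq\rho_v\leq R_v(s+).
\end{equation}
The inequalities are strict on the side of the pointer, and they are equalities on the other side. Since the extension of the pointer passes between two edges of that other side, we have $0<\lambda_v<l_v$ and $0<\rho_v<r_v$.

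The {\it code} of a configuration consists of
\begin{itemize}
\item the numbers $l_v$ and $r_v$ for all $v\in M$;
\item the numbers $\lambda_v$ and $\rho_v$ for all interior $v\notin Z$;
\item for each $v\in Z$, the total weight of the edges that pass strictly below $v$.
\end{itemize}

\begin{lemma}\label{lem-code}
Distinct configurations have distinct codes.
\end{lemma}

The proof is a maximum principle, and we split it into two more lemmas. Fix two configurations with the same code, and mark all notation for the second one with a prime.

For a generic point $z$ of the plane, let $H(z)$ be the sum of $x(e)-x'(e)$ over the segments $e$ that pass vertically below $z$. Since $l_v=l'_v$ and $r_v=r'_v$, this function does not jump across the vertical line through $v$. It therefore extends to a locally constant function on the complement of the edges of $T$ and $T'$. It vanishes outside $\co(M)$, and it changes by $x(e)-x'(e)$ when we cross $e$ upwards.

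The values of $H$ just below and just above a point $v\in M$ are equal, and we denote them by $H(v)$. We have $H(v)=0$ if $v$ is a vertex of $\co(M)$ or $v\in Z$. In the next two lemmas we assume that the maximum $\mu$ of $H$ is positive.

\begin{lemma}\label{lem-max}
There is a point $v\in M$ with $H(v)=\mu$.
\end{lemma}

\begin{proof}
Call a segment {\it positive} if $x(e)>x'(e)$ and {\it negative} if $x(e)<x'(e)$. Positive segments are edges of $T$, and negative ones are edges of $T'$. So two segments of the same sign never cross. Let $F$ be a component of the complement of all positive and negative segments on which $H=\mu$. Take a generic maximal vertical interval in $F$. By the maximality of $\mu$, its upper end lies on a negative segment $e_-$ and its lower end lies on a positive segment $e_+$.

Slide the interval to the right, keeping its ends on $e_-$ and $e_+$. Suppose that, while its length is positive, it reaches a point $v\in M$, in its interior or at an end. Then $F$ lies directly above or below $v$, and $H(v)=\mu$.

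Otherwise no other signed segment can enter the interval. Indeed, a segment that enters through $e_-$ is positive, and just above it we would have $H>\mu$. A segment that enters through $e_+$ is negative, and just below it we would have $H>\mu$. So the interval stays in $F$ until it shrinks to a common point of $e_-$ and $e_+$.

The same argument applies when we slide to the left. The segments $e_-$ and $e_+$ cannot meet twice, so in one of the two directions we find a point with $H(v)=\mu$.
\end{proof}

\begin{lemma}\label{lem-step}
Suppose that $H(v)=\mu$ and that the pointer chosen at $v$ in the first configuration points to $m$. Then $H(m)=\mu$.
\end{lemma}

\begin{proof}
Note that $v$ is interior and $v\notin Z$, so both configurations have a chosen pointer at $v$. Let their slopes be $s$ and $s'$. By symmetry, assume that the first pointer goes from $v$ to the left. Its extension enters a triangle $\Delta=vpq$ of $T$, where $p$ and $q$ are to the right of $v$ and the edge $vp$ is below $vq$. The middle vertex $m$ is $p$ or $q$. We omit the index $v$ in what follows.

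Near $v$, on the line of slope $t$, the function $H$ equals $\mu+L(t)-L'(t)$ on the left and $\mu+R(t)-R'(t)$ on the right. Hence $L\leq L'$ and $R\leq R'$. If we had $s'<s$, then \eqref{eq-stair} would give
$$\lambda\geq L'(s'+)\geq L'(s-)\geq L(s-)>\lambda.$$
So $s'\geq s$, and $R'(s-)\leq R'(s'-)\leq\rho$. On the other hand, $R'(t)\geq R(t)=\rho$ for all $t$ between the slopes of $vp$ and $vq$. Therefore $R'=R=\rho$ just above the slope of $vp$. This means that $H=\mu$ near $v$, just above the edge $vp$.

The function $R$ increases at the slope of $vq$, and $R\leq R'$. So $T'$ has an edge $vq'$ that is above $vp$ and not above $vq$. Take the lowest such edge. There are no points of $M$ inside $\Delta$, so either $q'=q$ or $vq'$ crosses $pq$. Let $z$ be the common point of $vq'$ and $pq$, and let $\Delta'$ be the triangle $vpz$.

No edge of $T$ meets the interior of $\Delta'$. An edge of $T'$ that meets it can neither cross $vq'$ nor start at $v$. Such an edge therefore crosses the side $vp$ and meets the side $pz$, separating $v$ from $p$. If there are such edges, let $g$ be the one closest to $v$, and let $F$ be the part of $\Delta'$ on the same side of $g$ as $v$. Otherwise put $F=\Delta'$. In both cases $H=\mu$ in the interior of $F$.

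If $g$ exists, then it is not an edge of $T$, so $H$ is greater below $g$ than above it. Hence $F$ lies below $g$. That is, $v$ is below the line of $g$ and $p$ is above it. It follows that the part of $g$ inside $\Delta'$ lies to the left of its crossing with $vp$. In particular, $g$ meets $pq$ to the left of $p$, and so $q$ is to the left of $p$.

Suppose that $m=p$. Then $q$ is to the right of $p$, so $g$ does not exist and $F=\Delta'$. This triangle contains the points just above $p$, and thus $H(p)=\mu$.

Suppose that $m=q$. Then $\Delta$ lies below the side $pq$. If $q'\neq q$, then $pq$ is not an edge of $T'$, and $g$ (if it exists) does not pass through $z$. A piece of $pq$ next to $z$ then bounds $F$ from above. Just above this piece we have $H=\mu+x(pq)>\mu$, which is impossible. Hence $q'=q=z$. If $g$ does not exist or does not end at $q$, then $F$ contains the whole corner of $\Delta$ at $q$. If $g$ ends at $q$, then it leaves $q$ to the right and $F$ lies below it. In both cases $F$ contains the points just below $q$, and thus $H(q)=\mu$.
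\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-code}]
Suppose that $H$ is not identically zero. Exchanging the two configurations if necessary, we may assume that $\mu>0$. Start at the point given by Lemma~\ref{lem-max} and follow the pointers of the first configuration. By Lemma~\ref{lem-step}, we only visit points with $H=\mu$. By admissibility, we arrive at a vertex of $\co(M)$ or at a point of $Z$, where $H=0$. This is a contradiction.

So $H\equiv0$, which gives $x=x'$ and $T=T'$. It remains to recover the pointer at $v$ and its splitting. List the left edges at $v$ from bottom to top and form the partial sums of their weights. Do the same for the right edges. Exactly one of $\lambda_v$ and $\rho_v$ is not among the corresponding partial sums, namely the one on the side of the pointer. Its position between two consecutive partial sums determines both the pointer and its lower part.
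\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $k=|Z|$ and $\nu=n-1+i-k$. We count the configurations of total weight $N$ and let $N\to\infty$.

A triangulation has $2n-3+i$ edges, and an admissible choice has $i-k$ pointers. Put
$$D=(2n-3+i)+(i-k)=2\nu-1+k.$$
Take a composition of $N$ into $D$ positive parts, and give each edge one more part than the number of times it is chosen as a pointer. These parts determine its weight and its splittings, and different compositions give different configurations. So there are at least $\binom{N-1}{D-1}\sum_TJ_Z(T)$ configurations.

Now we count the codes. Take the number $l_v$ for each point $v$ other than the leftmost one, and replace it by the two numbers $\lambda_v$ and $l_v-\lambda_v$ whenever $v$ has a chosen pointer. This is a composition of $N$ into $\nu$ positive parts. The right sides of the points give another such composition. Each point of $Z$ adds an integer between $0$ and $N$. So there are at most $\binom{N-1}{\nu-1}^2(N+1)^k$ codes.

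Both $\binom{N-1}{D-1}$ and $\binom{N-1}{\nu-1}^2(N+1)^k$ are polynomials in $N$ of degree $D-1$. By Lemma~\ref{lem-code}, comparing their leading coefficients gives
\begin{equation}\label{eq-JZ}
\sum_TJ_Z(T)\leq\frac{(D-1)!}{(\nu-1)!^2}\leq\binom{2\nu-2}{\nu-1}(4n)^k\leq4^{n+i-2}\,n^k.
\end{equation}
For $Z=\emptyset$, the first inequality in \eqref{eq-JZ} is the first claim of the theorem.

For the second claim, consider the directed graph on $M$ whose arcs are given by all pointers of $T$. The points reachable from an interior point either include a vertex of $\co(M)$ or form a blind set. Every blind set contains a minimal one, and within a minimal blind set every point is reachable from every other. Let $Z$ consist of one point from each minimal blind set. Then every interior point has a directed path to a vertex of $\co(M)$ or to a point of $Z$. Choosing at each point the first pointer of a shortest such path, we see that $J_Z(T)\geq1$.

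Summing \eqref{eq-JZ} over all sets $Z$ of size at most $k$, we conclude that the number of triangulations with at most $k$ minimal blind sets is at most
$$4^{n+i-2}\sum_{j=0}^k\binom ij n^j\leq4^{n+i-2}(1+in)^k\leq4^{n+i-2}\,n^{2k}.\qedhere$$
\end{proof}

\begin{remark}
For points in convex position we have $J(T)=1$ for all $T$, and the first bound of Theorem~\ref{thm2} is tight up to a factor of $n-1$.

Here is a triangulation with a blind set. Take the triangle with vertices $y=(0,0)$, $z_1=(20,10)$, $z_2=(19,-10)$ and the interior points $p=(10,4)$, $q=(9,-4)$, $v=(12,0)$. Use the triangles
$$ypz_1,\quad yqz_2,\quad yqp,\quad qpv,\quad pvz_1,\quad qvz_2,\quad vz_2z_1.$$
Only the last of them has its middle vertex on the convex hull, and the extensions of $pv$ and $qv$ both miss it. So $\{p,q,v\}$ is blind. Gluing many small copies of this example gives triangulations with linearly many minimal blind sets. We do not know whether such triangulations can push the total count above $16^n$.
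\end{remark}

\end{document}
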